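\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\per}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\E}{\mathrm E}
\newcommand{\PP}{\mathrm P}
\newcommand{\ee}{\mathsf e}
\newcommand{\nn}{\mathsf n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cP}{\mathcal P}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

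\title{Sharp far-field expansions of time-periodic flow around a translating rigid body without a Serrin condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pointwise far-field expansions of time-periodic Navier--Stokes flow past a translating body have so far required small data or a Serrin-type condition. We show that they hold for a weak solution if and only if it satisfies the local energy inequality outside some ball. We construct such solutions for arbitrarily large data, subject only to a bound on the total flux through the boundary. We also determine the sharp decay rates of the remainders. For the purely periodic parts of the velocity and the pressure they improve the known rates by a full power of $|x|$ in the wake, and in the steady parts we identify an explicit logarithmic term. For arbitrary weak solutions, the velocity expansion is proved with integral bounds on the remainder.
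\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be the exterior of a rigid body that translates with constant velocity $\zeta\neq0$, and let $\Sigma=\partial\Omega$. Seen from the body, a $\per$-periodic flow with viscosity $\nu>0$ obeys
\begin{equation}\label{NS}
\left\{
\begin{aligned}
\partial_tv+v\cdot\nabla v-\nu\Delta v+\nabla p-\zeta\cdot\nabla v&=f&&\text{in }\T\times\Omega,\\
\nabla\cdot v&=0&&\text{in }\T\times\Omega,\\
v&=v_b&&\text{on }\T\times\Sigma,\\
v&\to0&&\text{as }|x|\to\infty,
\end{aligned}
\right.
\end{equation}
where $\T=\R/\per\mathbb Z$. The force $f$ has bounded support, and the boundary velocity $v_b$ may carry a time-dependent flux.

For stationary flow the far field is well understood. By the work of Finn \cite{Finn} and Babenko \cite{Bab}, every solution with finite Dirichlet integral behaves like the Oseen fundamental solution, however large the data are; see also \cite{G}. Higher-order expansions, which contain logarithms, go back to the formal calculations of Childress \cite{Chi} and to Babenko and Vasil'ev \cite{BV}; see also \cite{Saz}.

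The time-periodic theory is less complete. Weak solutions exist for large data \cite{GS,Kyed}, but their pointwise behavior is known only for small data \cite{G20,ES2} or under a Serrin-type condition. Galdi and Kyed \cite{GK} found the leading term in the whole space under such a condition. They remarked that removing it by proving regularity looks as hard as the regularity problem for the initial-value problem. Under the same kind of condition, Eiter \cite{E21} expanded the steady and purely periodic parts separately, and Eiter and Galdi \cite{EG} treated the vorticity. The closest result to ours is that of Eiter and Silvestre \cite[Theorem 3.3]{ES}, who obtained expansions of the velocity and the pressure for \eqref{NS}. For time-dependent flux, their purely periodic remainder is $O(|x|^{-3})$, which is as large as some of the terms they retain.

We improve this theorem in two ways. First, we remove the Serrin condition. Theorem~\ref{thm:main} shows that the local energy inequality near infinity is necessary and sufficient for the pointwise expansions, so the flow may be singular near the body. Theorem~\ref{thm:exist} provides solutions with this property for large data. Second, we find the true size of the remainders. In particular, the purely periodic velocity remainder is $O(|x|^{-4})$ for any flux. Theorem~\ref{thm:sharp} gives matching lower bounds. It also shows that a gradient estimate stated in \cite{E21,ES} has to be corrected.

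We do not decide whether every weak solution satisfies the local energy inequality near infinity. For weak solutions not known to do so, Theorem~\ref{thm:all} gives the same velocity expansion with integral bounds in place of pointwise ones.

Several ideas are taken from earlier work. The use of $\varepsilon$-regularity at large distances comes from Caffarelli, Kohn and Nirenberg \cite{CKN}; see \cite{CM} for an application to spatial decay in the Cauchy problem. Lemma~\ref{lem:neumann} is a scalar version of Galdi's perturbation argument \cite[Chapter X]{G}. The energy bound for the purely periodic part in Theorem~\ref{thm:exist} is due to Kyed \cite{Kyed} in the whole space. We claim no novelty for the presence of a logarithmic term in stationary flow.

\emph{Structure of the paper.} Section~\ref{sec:not} fixes the notation and proves the estimates for fundamental solutions and convolutions. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:lin} deals with representation formulas and expansions for the linearized problem, and Section~\ref{sec:proofs} contains the proofs of the main results.

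\section{Notations and fundamental solutions}\label{sec:not}

\subsection{Notations}

After a rotation and a rescaling we may assume
\[
\nu=1,\qquad\zeta=-\ee_1,\qquad\text{and we put}\quad L:=\partial_t+\partial_1-\Delta .
\]
We write $G=\T\times\R^3$, $B_R=\{|x|<R\}$, $B^R=\{|x|>R\}$, $\jx=1+|x|$ and $\hat x=x/|x|$. A vector is split as $x=x_1\ee_1+x'$ with $x'\perp\ee_1$, and $\II'=\II-\ee_1\otimes\ee_1$. Repeated indices are summed, $(\nabla\cdot W)_j=\partial_kW_{kj}$, and $D^\alpha$ denotes spatial derivatives. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on the solution and on $\alpha$. We write $A\simeq B$ if $A\lesssim B\lesssim A$.

The measure on $\T$ has total mass one. The steady and purely periodic parts of $w$ are $w_0=\cP w=\int_\T w\dd t$ and $w_\perp=\cP_\perp w=w-w_0$. The mean-free primitive of $w_\perp$ is $\partial_t^{-1}w_\perp$. We set $w^*(x)=\sup_t|w(t,x)|$. Convolutions are taken over $G$ for time-dependent kernels and over $\R^3$ otherwise.

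The wake is described by
\[
s(x)=\tfrac12(|x|-x_1),\qquad \varrho(x)=1+|x'|+x_1^-+\sqrt{x_1^+},
\]
where $x_1^\pm=\max\{\pm x_1,0\}$. Since $|x|s\simeq|x'|^2$ for $x_1\ge0$ and $s\simeq|x|$ for $x_1\le0$,
\begin{equation}\label{rho1}
\varrho^2\simeq\jx(1+s),\qquad \jx+|x'|^2\lesssim\varrho^2\lesssim\jx^2 .
\end{equation}
Thus $\varrho^2$ is equivalent to the usual Oseen weight. The advantage of $\varrho$ is that
\begin{equation}\label{rho2}
\varrho(x+y)\le\varrho(x)+\varrho(y),\quad|\varrho(x+y)-\varrho(x)|\le2|y|+|y|^{1/2},\quad|\{\varrho\le\lambda\}|\lesssim\lambda^4 .
\end{equation}
For $\lambda\ge2$ we mollify the indicator function of $\{\varrho\le3\lambda/2\}$ at scale $\lambda/10$. This gives a cut-off $\eta_\lambda$ with $\eta_\lambda=1$ on $\{\varrho\le\lambda\}$, $\eta_\lambda=0$ on $\{\varrho\ge2\lambda\}$ and $|D^\alpha\eta_\lambda|\lesssim\lambda^{-|\alpha|}$.

On the sphere $|y|=R$ we use the coordinates $s\in[0,R]$ and $\nn=y'/|y'|$, in which $\mathrm dS=2R\dd s\dd\nn$. Hence
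\begin{equation}\label{sphere}
\int_{|y|=R}\langle y\rangle^{-a}\varrho^{-b}\dd S\simeq R^{1-a-b/2}\qquad(R\ge1,\ b>2).
\end{equation}

We write $N\in X^{a,b}$ if $N$ is smooth in $x$ and
\[
|D^\alpha N(t,x)|\le C_\alpha\jx^{-a}\varrho(x)^{-b-|\alpha|}\qquad\text{for all }\alpha .
\]
We add ``at infinity'' if this is required only for large $|x|$. Exponents add under multiplication, and differentiation raises $b$ by one. By \eqref{rho1}, $X^{a,b}$ is contained in $X^{a+\delta/2,b-\delta}$ and in $X^{a-\delta,b+\delta}$ for every $\delta\ge0$.

\subsection{Steady-state Oseen fundamental solution}

Let
\[
\E=\frac1{4\pi|x|},\quad\PP=-\nabla\E,\quad K=e^{-s}\E,\quad\phi=\psi(s),\quad\psi(s)=\frac1{4\pi}\int_0^s\frac{1-e^{-\tau}}\tau\dd\tau .
\]
We have $|\nabla s|^2=s/|x|$, $\nabla^2s=(\II-\hat x\otimes\hat x)/(2|x|)$ and $\partial_1s=-s/|x|$. It follows that $\Delta\phi=K$ and $\partial_1\phi=K-\E$. Moreover $(\partial_1-\Delta)K=\delta$. The steady Oseen fundamental solution is $(\Gamma_0,\PP)$ with $\Gamma_0=K\II-\nabla^2\phi$; see \cite[Section VII.3]{G}.

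\begin{lemma}\label{lem:G0}
On $B^1$ we have $K,sK\in X^{1-m,2m}$ for all $m\ge0$, and
\[
\nabla\phi\in X^{0,1},\qquad\Gamma_0\in X^{0,2},\qquad\partial_1\Gamma_0\in X^{1,2},\qquad x\cdot\nabla\partial_k\Gamma_0\in X^{0,3}.
\]
\end{lemma}

\begin{proof}
The formula for $|\nabla s|$ and the bound $|D^\alpha s|\lesssim|x|^{1-|\alpha|}$ for $|\alpha|\ge2$ give $|D^\alpha s|\lesssim(1+s)\varrho^{-|\alpha|}$. Also $|\psi^{(j)}(s)|\lesssim(1+s)^{-j}$ for $j\ge1$. The chain rule now yields the claims on $K$, $sK$, $\nabla\phi$ and $\Gamma_0$. Next, $\partial_1\Gamma_0=\Delta K\,\II-\nabla^2K+\nabla^2\E\in X^{1,2}$. The last claim follows because $x_1\in X^{-1,0}$ and $x'\in X^{0,-1}$.
\end{proof}

For $F\in\R^3$ we put $U=\Gamma_0F$ and
\begin{equation}\label{M}
M=\frac1{8\pi}\Big(\widetilde F\otimes\widetilde F+\frac18|F'|^2\,\II'\Big),\qquad\widetilde F=F_1\ee_1+\frac12F' .
\end{equation}
We abbreviate $M:\nabla\Gamma_0=M_{jk}\partial_k\Gamma_0\ee_j$.

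\begin{lemma}\label{lem:M}
For $R\ge1$ we have $\int_{1<|y|<R}U\otimes U\dd y=M\log R+O(1)$.
\end{lemma}

\begin{proof}
Let $|y|=R$, $\kappa_1=e^{-s}/(4\pi)$, $\kappa_2=\psi'(s)$ and $\tilde\nn=\nabla s/|\nabla s|$. Since $s\psi''=\kappa_1-\kappa_2$,
\[
R\,\Gamma_0(y)=\kappa_1\II-(\kappa_1-\kappa_2)\,\tilde\nn\otimes\tilde\nn-\tfrac12\kappa_2(\II-\hat y\otimes\hat y).
\]
We have $|\hat y-\ee_1|+|\tilde\nn-\nn|\lesssim\sqrt{s/R}$. With $\mathbb J=2\nn\otimes\nn-\II'$ this gives
\begin{equation}\label{profile}
R\,U(y)=\kappa_1\widetilde F+\tfrac12(\kappa_2-\kappa_1)\,\mathbb JF'+O\big(R^{-1/2}(1+s)^{-1/2}\big).
\end{equation}
The averages of $\mathbb J$ and $\mathbb JF'\otimes\mathbb JF'$ over $\nn$ are $0$ and $\frac12|F'|^2\II'$. Therefore
\[
\int_{|y|=R}U\otimes U\dd S=\frac{4\pi}R\int_0^\infty\Big(\kappa_1^2\,\widetilde F\otimes\widetilde F+\frac{(\kappa_2-\kappa_1)^2}8|F'|^2\II'\Big)\dd s+O(R^{-3/2}).
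\]
The integrals of $(1-e^{-s})^2/s^2$ and $e^{-s}(1-e^{-s})/s$ over $(0,\infty)$ are $2\log2$ and $\log2$. Hence $\int_0^\infty(\kappa_2-\kappa_1)^2=\int_0^\infty\kappa_1^2=1/(32\pi^2)$. So the right-hand side equals $M/R+O(R^{-3/2})$, and we integrate in $R$.
\end{proof}

\subsection{Time-periodic fundamental solution}

Let $\mathbb PN=N+\nabla^2\E*N$ be the Helmholtz projection. The time-periodic Oseen fundamental solution of \cite{GK,EK} is $\Gamma=\Gamma_0+\Gamma_\perp$, where
\[
\Gamma_\perp=K_\perp\II+\nabla^2\E*K_\perp,\qquad K_\perp=\sum_{k\ne0}e^{2\pi ikt/\per}\,\frac{e^{x_1/2-z_k|x|}}{4\pi|x|},\qquad z_k=\sqrt{\tfrac14+\tfrac{2\pi ik}\per}.
\]
Equivalently, let $\mathsf O$ be the fundamental tensor of the nonstationary Stokes system. Then $\Gamma(t,x)=\per\sum_{n\ge0}\mathsf O(t+n\per,x-(t+n\per)\ee_1)$ for $0<t<\per$. In the same way, $K+K_\perp$ is the periodization of the heat kernel with drift. We set $k_j(x)=\|\nabla^j\Gamma(\cdot,x)\|_{L^1(\T)}$ for $j=0,1$. The following lemma refines the estimates of \cite{EK}.

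\begin{lemma}\label{lem:Gp}
For every $m$ we have $\sup_t\int\jx^m|K_\perp|\dd x<\infty$. There is $\Theta\in L^\infty(\T)$ such that convolution with $\Theta$ on $\T$ equals $\partial_t^{-1}\cP_\perp$, and
\begin{equation}\label{Gpexp}
|D^\alpha(\Gamma_\perp+\Theta(t)\nabla\PP)|\lesssim|x|^{-4-|\alpha|}\qquad(|x|\ge1).
\end{equation}
In particular $\Gamma\in X^{0,2}$ on $B^1$. Moreover $k_j\lesssim|x|^{-1-j}$ on $B_1$, and
\begin{equation}\label{kint}
k_0\in L^{2,\infty}\cap L^{5/2},\qquad k_1\in L^{4/3,\infty}\cap L^{7/5},\qquad\nabla\Gamma_\perp\in L^1(G).
\end{equation}
\end{lemma}

\begin{proof}
For $k\neq0$ we have $\operatorname{Re}z_k\ge\frac12+c|k|^{1/2}$. Hence $|D^\alpha K_\perp|\lesssim e^{-c|x|}$ for $|x|\ge1/2$. The heat kernel series shows that $\|K_\perp(t)\|_{L^1(B_1)}$ is bounded. This proves the first claim.

Put $\Theta=\int K_\perp\dd x$. Its Fourier coefficients are $\per/(2\pi ik)$ for $k\neq0$, and its mean is zero. To prove \eqref{Gpexp}, split $K_\perp$ smoothly into parts supported in $|y|\le3|x|/4$ and in $|y|\ge|x|/2$. For the first part we apply the mean value theorem to $D^\alpha\nabla^2\E(x-y)$. For the second we put the derivatives on $K_\perp$ and obtain an exponentially small term.

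The classical bound $|\nabla^j\mathsf O|\lesssim(|x|+\sqrt t)^{-3-j}$ gives, for $|x|\le1$,
\[
k_j(x)\lesssim\int_0^\infty(|x-t\ee_1|+\sqrt t)^{-3-j}\dd t\lesssim|x|^{-1-j}.
\]
Finally, \eqref{kint} follows from these bounds and \eqref{rho2}.
\end{proof}

\subsection{Anisotropic convolution estimates}

If $\varrho(x)\ge4\lambda$ and $y\in\supp\eta_\lambda$, then $\varrho(x-y)\ge2\lambda$ by \eqref{rho2}. For such $x$ we shall use the splitting
\begin{equation}\label{split}
D^\alpha(\nabla\Gamma*W)=(D^\alpha\nabla\Gamma)*(\eta_\lambda W)+\nabla\Gamma*D^\alpha\big((1-\eta_\lambda)W\big),
\end{equation}
where $(\nabla\Gamma*W)_i=\partial_k\Gamma_{ij}*W_{kj}$. In the first term the kernel is $O(\lambda^{-3-|\alpha|})$.

\begin{lemma}\label{lem:basic}
For all $x\in\R^3$ and $\lambda\ge2$,
\[
\int_{\varrho(y)\ge\lambda}k_1(x-y)\varrho(y)^{-4}\dd y\lesssim\lambda^{-3},\qquad k_1*\varrho^{-4}\lesssim\varrho^{-3}\log(1+\varrho).
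\]
\end{lemma}

\begin{proof}
In the first integral, the region $\varrho(x-y)\le\lambda$ contributes at most $\lambda^{-4}\int_{\varrho\le\lambda}k_1\lesssim\lambda^{-3}$. The remaining region contributes at most
\[
C\|\varrho^{-3}\|_{L^2(\varrho\ge\lambda)}\|\varrho^{-4}\|_{L^2(\varrho\ge\lambda)}\lesssim\lambda^{-3}.
\]
The convolution $k_1*\varrho^{-4}$ is bounded. For large $\varrho(x)$ we take $\lambda=\varrho(x)/4$ and use $\int_{\varrho\le\lambda}\varrho^{-4}\lesssim\log\lambda$.
\end{proof}

\begin{lemma}\label{lem:neumann}
Let $2<q\le6$. Let $z\in L^6$, $A\in L^2$ and $B\in L^q$ be nonnegative functions on $\R^3$ with $z\le B+k_0*(Az)$. Then $z\in L^q$.
\end{lemma}

\begin{proof}
By the weak Young inequality, $\|k_0*(Az)\|_r\le C_r\|A\|_2\|z\|_r$ for $2<r<\infty$. Write $A=A_1+A_2$ with $A_1,A_2\ge0$, where $A_1$ is bounded with compact support. We may take $\|A_2\|_2$ so small that $Tz=k_0*(A_2z)$ has norm at most $1/2$ on both $L^q$ and $L^6$. Then $\widetilde B=B+k_0*(A_1z)\in L^q$ and $z\le\sum_{n<N}T^n\widetilde B+T^Nz$. As $N\to\infty$, the sum converges in $L^q$ and the last term tends to zero in $L^6$.
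\end{proof}

\begin{lemma}\label{lem:newton}
Let $N\in X^{a,b}$ with $a\ge0$, $b>2$ and $\gamma:=a+b/2\ge2$. For $|\beta|\ge1$ and large $|x|$,
\[
D^\beta(\E*N)(x)=I+O\big(|x|^{1-\gamma}\varrho^{-|\beta|}\big),\qquad I:=\int_{|y|<|x|/2}D^\beta\E(x-y)N(y)\dd y .
\]
If $\gamma>2$, then $I=O(|x|^{-1-|\beta|})$. If $\gamma>3$ and $\int N\dd y=0$, then $I=O(|x|^{-2-|\beta|})$. All bounds are uniform in $t$.
\end{lemma}

\begin{proof}
Let $r=\varrho(x)/10$. On $B_r(x)$ we have $\varrho(y)\simeq r$ and $|x|/2<|y|<2|x|$. Let $\vartheta$ be a standard cut-off supported in $B_r(x)$ and equal to one on $B_{r/2}(x)$. Then
\[
|\E*D^\beta(\vartheta N)(x)|\lesssim r^2|x|^{-a}r^{-b-|\beta|}\lesssim|x|^{1-\gamma}r^{-|\beta|}.
\]
By \eqref{rho1}, the contribution of $(1-\vartheta)N$ from $|y|\ge|x|/2$ is bounded by a multiple of
\[
\int_\R(r+|x_1-y_1|)^{-1-|\beta|}\dd y_1\int_{\R^2}|x|^{-a}(|x|+|y'|^2)^{-b/2}\dd y'\lesssim r^{-|\beta|}|x|^{1-\gamma}.
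\]
By \eqref{sphere}, $N\in L^1$ if $\gamma>2$, and $|y|N\in L^1$ if $\gamma>3$. The bounds on $I$ follow, the second one after subtracting $D^\beta\E(x)\int N\dd y$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $W\in X^{0,4}$ be time-independent, and assume $W-U\otimes U\in L^1(B^1)$. Then, at infinity,
\[
\nabla\Gamma_0*W-\log|x|\,M:\nabla\Gamma_0\in X^{0,3},\qquad
\partial_j\partial_k\E*W_{jk}-\log|x|\,M:\nabla^2\E\in X^{1,2}.
\]
\end{lemma}

\begin{proof}
Fix a large $x$ and a multi-index $\alpha$. Put $\lambda=\varrho(x)/4$ and $H=D^\alpha\nabla\Gamma_0$. By Lemma~\ref{lem:basic}, the second term in \eqref{split} is $O(\lambda^{-3-|\alpha|})$. We divide the first term into three regions.

By \eqref{sphere}, the region $|x|/2\le|y|\le4|x|$ contributes $O(\lambda^{-3-|\alpha|})$.

If $|y|>4|x|$ and $y\in\supp\eta_\lambda$, then $|y'|+y_1^-\le\frac32|x|$. Thus $\varrho(x-y)\ge y_1-x_1\ge|y|/4$. By \eqref{sphere}, this region contributes $O(|x|^{-3-|\alpha|})$.

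If $|y|<|x|/2$ and $y\in\supp\eta_\lambda$, then $\varrho(x-\theta y)\ge2\lambda$ for $0\le\theta\le1$. Lemma~\ref{lem:G0} gives
\[
|H(x-y)-H(x)|\lesssim\lambda^{-3-|\alpha|}\Big(\frac{|y'|}\lambda+\frac{|y_1|}{|x|}\Big).
\]
We have $\int_{\varrho\le2\lambda}|y'|\varrho^{-4}\lesssim\lambda$ and $\int_{|y|<|x|}|y|\varrho^{-4}\lesssim|x|$. So we may replace $H(x-y)$ by $H(x)$, with an error $O(\lambda^{-3-|\alpha|})$. Moreover,
\[
\int_{|y|<|x|/2}(1-\eta_\lambda)|W|\dd y\lesssim|x|\int_{\R^2}(\lambda+|y'|)^{-4}\dd y'\lesssim1 .
\]
Lemma~\ref{lem:M} therefore gives $\int_{|y|<|x|/2}\eta_\lambda W\dd y=M\log|x|+O(1)$. Altogether,
\[
D^\alpha(\nabla\Gamma_0*W)=\log|x|\,D^\alpha(M:\nabla\Gamma_0)+O(\varrho^{-3-|\alpha|}).
\]
Terms in which a derivative falls on $\log|x|$ are of the size of the error. This proves the first claim.

For the second claim we use Lemma~\ref{lem:newton} with $\gamma=2$ and $|\beta|=2+|\alpha|$. In $I$ we replace $x-y$ by $x$, with an error $O(|x|^{-3-|\alpha|})$, and we apply Lemma~\ref{lem:M} again.
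\end{proof}

\section{Main results}\label{sec:main}

We assume that $\Sigma$ is Lipschitz, $0\notin\overline\Omega$, and $f\in L^2(\T\times\Omega)^3$. We fix $R_*$ with $\Sigma\subset B_{R_*}$ and $\supp f\subset\T\times B_{R_*}$. A pair $(v,p)$ is a \emph{weak solution} to \eqref{NS} if
\begin{enumerate}
\item[i.] $\nabla v\in L^2(\T\times\Omega)$, $v_0\in L^6(\Omega)$, $v_\perp\in L^\infty(\T;L^2(\Omega))$ and $p\in L^{3/2}_\loc(\T\times\Omega)$,
\item[ii.] the differential equations hold in the sense of distributions, and $v=v_b$ on $\T\times\Sigma$.
\end{enumerate}
The velocity class is that of \cite{ES}. For regular data the condition on $p$ is no restriction. Indeed, suppose that $\Sigma$ is $C^2$, $f\in L^r(\T;L^q)$ for all $1<q,r<\infty$, and $v_b\in C(\T;C^2(\Sigma))\cap C^1(\T;C(\Sigma))$. Then every weak velocity field has a pressure with $\nabla p_0\in L^{3/2}$ and $\nabla p_\perp\in L^{3/2}(\T;L^{9/8})$ by \cite[Lemma 5.1]{E23}.

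We call a weak solution \emph{suitable at infinity} if there is $R\ge R_*$ such that
\begin{equation}\label{LEI}
2\int_G|\nabla v|^2\varphi\le\int_G|v|^2(\partial_t+\partial_1+\Delta)\varphi+(|v|^2+2p)\,v\cdot\nabla\varphi
\end{equation}
for all nonnegative $\varphi\in C_0^\infty(\T\times B^R)$.

Since the stress need not have a trace on $\Sigma$, we define the coefficients of the expansions away from the body. Let $\mathrm T=\nabla v+\nabla v^\top-p\II$ and $\mathbb S=(\ee_1+v)\otimes v-\mathrm T$, so that $\partial_tv+\nabla\cdot\mathbb S=f$. Let $\chi\in C^\infty(\R^3)$ vanish near $\overline{B_{R_*}}$ and equal one outside a bounded set. We put
\begin{equation}\label{coef}
\begin{gathered}
\Phi(t)=\int v\cdot\nabla\chi\dd y,\qquad\Psi(t)=\int(v\cdot\nabla\chi)\,y\dd y,\qquad\cF(t)=\int\mathbb S^\top\nabla\chi\dd y,\\
F=\cF_0,\qquad d=\Psi_\perp+\partial_t^{-1}\cF_\perp ,
\end{gathered}
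\end{equation}
and we define $M$ by \eqref{M}. Thus $\Phi$ is the flux into the fluid and $F$ is the mean net force on the fluid. The transversal part $F'$ corresponds to the lift. The functions $\Phi$ and $d$ are bounded, and primes on functions of $t$ denote time derivatives.

Adding $\eta\in C_0^\infty(B^{R_*})$ to $\chi$ changes $\Psi$ by $-\int\eta v$ and $\cF$ by $\frac{\mathrm d}{\mathrm dt}\int\eta v$. Hence $\Phi$, $F$ and $d$ do not depend on $\chi$. If the solution is regular up to $\Sigma$, the same computation with $\eta=1-\chi$ shows that one may use instead
\[
\Phi=-\int_\Sigma v_b\cdot n,\quad\Psi=-\int_\Sigma(v_b\cdot n)y,\quad\cF=\int_\Omega f+\int_\Sigma\big[\mathrm Tn+((\zeta-v_b)\cdot n)v_b\big],
\]
where $n$ points out of $\Omega$. Up to the sign convention for $\Phi$ and $\Psi$, these are the coefficients of \cite{ES}.

Given a function $p_\infty(t)$, we define remainders by
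\begin{align}
v_0&=\Gamma_0F+\Phi_0\PP-\log|x|\,M:\nabla\Gamma_0+\cR_0,\label{ev0}\\
v_\perp&=\Phi_\perp(t)\PP-d(t)\cdot\nabla\PP+\cR_\perp,\label{evp}\\
p&=p_\infty(t)+\Phi'(t)\E+\big(F+d'(t)-\Phi(t)\ee_1\big)\cdot\PP+\log|x|\,M:\nabla^2\E+\fR .\label{ep}
\end{align}

\begin{theorem}\label{thm:main}
For a weak solution $(v,p)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $(v,p)$ is suitable at infinity.
\item[(b)] $v\in L^4_\loc(\T\times B^R)$ for some $R\ge R_*$.
\item[(c)] There are $R\ge R_*$ and $p_\infty,m\in L^{3/2}(\T)$ such that, for every multi-index $\alpha$, all $|x|>R$ and almost all $t$,
\begin{align}
|D^\alpha\cR_0|&\le C_\alpha\,\varrho^{-3-|\alpha|},\label{r0}\\
|D^\alpha\cR_\perp|&\le C_\alpha\big(|x|^{-4-|\alpha|}+|x|^{-3}\varrho^{-2-|\alpha|}\big),\label{rp}\\
|D^\alpha\fR_0|&\le C_\alpha\,|x|^{-1}\varrho^{-2-|\alpha|},\label{q0}\\
|D^\alpha\fR_\perp|&\le C_\alpha\big(m(t)|x|^{-3-|\alpha|}+|x|^{-2}\varrho^{-2-|\alpha|}\big).\label{qp}
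\end{align}
\end{enumerate}
In this case one can take $m(t)=1+\|p(t)\|_{L^1(\mathcal A)}$ for a compact set $\mathcal A\subset\Omega$. If $\Phi$ is constant, the factor $|x|^{-3}$ in \eqref{rp} can be replaced by $|x|^{-7/2}$.
\end{theorem}

The solutions considered in \cite[Theorem 3.3]{ES} satisfy (b) by \cite[Theorem 3.1]{ES}. In that paper the logarithmic terms belong to the remainders. The term $-d\cdot\nabla\PP$ appears there as $\Gamma_\perp*_\T\cF-\Psi_\perp\cdot\nabla\PP$, and by \eqref{Gpexp} this difference does not affect \eqref{rp}. With $\sigma=1+s$, the bounds compare as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
&\text{\cite[Theorem 3.3]{ES}}&\text{Theorem \ref{thm:main}}\\\hline
\cR_\perp&|x|^{-3}&|x|^{-4}\\
\nabla\cR_\perp&|x|^{-7/2}\sigma^{-1/2}&|x|^{-5}+|x|^{-9/2}\sigma^{-3/2}\\
\fR_\perp\text{ in the wake}&|x|^{-2}&m(t)\,|x|^{-3}\\
v_0-\Gamma_0F-\Phi_0\PP&(|x|\sigma)^{-3/2}\log|x|&\text{explicit term}+O((|x|\sigma)^{-3/2})
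\end{array}
\]
For constant flux we obtain $\nabla\cR_\perp=O(|x|^{-5})$. This also improves the bound $|x|^{-9/2}\sigma^{-1/2}$ proved in \cite{E21} for the whole space.

The velocity expansion does not require any energy inequality if the remainders are measured in integral norms.

\begin{theorem}\label{thm:all}
For every weak solution, $\cR_0\in L^{4/3,\infty}(B^R)$ and $\cR_\perp\in L^1(\T\times B^R)$ for large $R$.
\end{theorem}

The space $L^{4/3,\infty}(B^R)$ contains $\varrho^{-3}$ but not $\varrho^{-3}\log|x|$, and $|x|^{-3}$ is not integrable on $B^R$. So these spaces distinguish the remainders from the orders of all terms retained in \eqref{ev0} and \eqref{evp}.

In contrast to the Serrin condition, suitability at infinity can be achieved for large data.

\begin{theorem}\label{thm:exist}
Let $\Sigma$ be smooth and connected, and let $v_b\in C^\infty(\T\times\Sigma)^3$ satisfy
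\[
\max_t\Big|\int_\Sigma v_b\cdot n\dd S\Big|<2\pi\dist(0,\Sigma).
\]
Then for every $f\in L^2(\T\times\Omega)^3$ with bounded support there is a weak solution that is suitable at infinity. In particular, it satisfies \eqref{r0}--\eqref{qp}.
\end{theorem}

Our last theorem shows that the logarithms and the decay exponents are sharp.

\begin{theorem}\label{thm:sharp}
In (a)--(c), let $(v,p)$ be suitable at infinity.
\begin{enumerate}
\item[(a)] Let $F\ne0$. Along almost every ray from the origin, as $|x|\to\infty$,
\[
|\nabla^j(v_0-\Gamma_0F-\Phi_0\PP)|\simeq|x|^{-3-j}\log|x|\quad(j=0,1),\qquad|M:\nabla^2\E|\simeq|x|^{-3}.
\]
\item[(b)] Fix $\xi\perp\ee_1$ and let $x=\tau\ee_1+\sqrt\tau\,\xi$ with $\tau\to\infty$. Then
\[
\curl v_\perp=-\frac{\partial_t^{-1}\Phi_\perp(t)\,e^{-|\xi|^2/4}}{32\pi^2\,\tau^{9/2}}\Big[\Big(2+\frac{|\xi|^2}4\Big)\II-3\ee_1\otimes\ee_1\Big](\xi\times F)+O\Big(\frac{\log\tau}{\tau^5}\Big).
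\]
If $F\neq0$ and $\Phi$ is not constant, then neither $\cR_\perp=o(|x|^{-4})$ nor $\nabla\cR_\perp=o(|x|^{-9/2})$ holds uniformly in the wake.
\item[(c)] If $F'\ne0$, then $\limsup_{|x|\to\infty}|x|^2|\fR_0(x)|>0$.
\item[(d)] Let $\Sigma$ be smooth. Every $F\in\R^3$ and $\Phi\in C^\infty(\T)$ with $|F|+\|\Phi\|_{C^3}$ small enough occur for a solution with $f=0$ that satisfies the assumptions of \cite[Theorem 3.3]{ES}. There is also such a solution with $\Phi=0$ for which $\cR_\perp$ is nonzero and homogeneous of degree $-4$ in $x$, and $\fR_\perp$ has exact order $|x|^{-3}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 4.3]{E21} and \cite[Theorem 3.3]{ES}, the gradient of $v_0-\Gamma_0F-\Phi_0\PP$ is stated to be $O(\varrho^{-4}\max\{1,\log(|x|/\sigma)\})$. On rays outside the wake this means $O(|x|^{-4})$, which by (a) fails whenever $F\ne0$. The correct bound is $O(\varrho^{-4}\log|x|)$. The discrepancy comes from the case $A=B=2$ of \cite[Lemma 3.5]{E21}. By \eqref{sphere}, the region $|y|<|x|/2$ alone contributes at least $c|x|^{-4}\log|x|$ to the integral estimated there. Similarly, the last example in (d) shows that a term $|x|^{-5}$ must be added to the remainder of the gradient expansion in \cite[Theorem 3.6]{ES}.
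\end{remark}

\section{The linearized time-periodic problem}\label{sec:lin}

\subsection{Representation formulas for solutions}

\begin{lemma}\label{lem:rep}
Let $g\in L^\infty(\T;L^2)$ and $h\in L^1(G)$ have compact support. Let $N\in L^1(\T;L^{3/2})$ and $W\in L^1(\T;L^3)$. If $u\in L^1(\T;L^6)$ and a distribution $q$ satisfy
\[
Lu+\nabla q=h-N-\nabla\cdot W,\qquad\nabla\cdot u=g\qquad\text{in }G,
\]
then $u=\PP*g+\Gamma*(h-N)-\nabla\Gamma*W$. If $N=0$, then also
\[
q=p_\infty(t)+\PP*h+\E*Lg+\partial_j\partial_k\E*W_{jk}
\]
for some distribution $p_\infty$ on $\T$.
\end{lemma}

\begin{proof}
Let $\tilde u$ be the asserted expression for $u$. By \eqref{kint} and Young's inequality, $\|\tilde u(\cdot,x)\|_{L^1(\T)}$ lies in a finite sum of spaces $L^r(\R^3)$ with $r<\infty$. We have $\nabla\cdot\tilde u=g$ and $L\tilde u=\PP*Lg+\mathbb P(h-N-\nabla\cdot W)$. Hence $z=u-\tilde u$ satisfies $\nabla\cdot z=0$ and $L\curl z=0$, so that $L\Delta z=0$. The symbol of $L\Delta$ vanishes only at zero spatial frequency. Thus each Fourier coefficient of $z$ in time is a polynomial in $x$, and it vanishes by integrability. Inserting $u=\tilde u$ into the equation gives $\nabla q$, and hence the formula for $q$.
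\end{proof}

Let $(v,p)$ be a weak solution. We set $u=\chi v$, $q=\chi p$ and $W=u\otimes u$. Then
\begin{equation}\label{cut}
Lu+\nabla q=h-\nabla\cdot W,\qquad\nabla\cdot u=g\qquad\text{in }G,
\end{equation}
where $g=v\cdot\nabla\chi$ and
\[
h=(\partial_1\chi-\Delta\chi+g)v-2\nabla\chi\cdot\nabla v+p\nabla\chi+\nabla\cdot\big((\chi^2-\chi)v\otimes v\big).
\]
Both $g$ and $h$ are supported in $\T\times\mathcal A$, where $\mathcal A\subset B^{R_*}$ is a compact annulus outside which $\chi$ is $0$ or $1$. We have
\begin{equation}\label{uint}
u_0\in L^6,\qquad u_\perp\in L^\infty(\T;L^2)\cap L^2(\T;L^6)\subset L^2(G)\cap L^{10/3}(G).
\end{equation}
In particular, $h$ and $\mathbb S|_{\mathcal A}$ belong to $L^{3/2}(\T;L^1)$. Integration by parts gives $\int g=\Phi$, $\int yg=\Psi$ and $\int h=\cF$. Lemma~\ref{lem:rep} yields
\begin{equation}\label{rep}
u=u^\lin-\nabla\Gamma*W,\qquad q=p_\infty+q^\lin+\partial_j\partial_k\E*W_{jk},
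\end{equation}
with $u^\lin=\PP*g+\Gamma*h$ and $q^\lin=\PP*h+\E*Lg$.

\subsection{Asymptotic expansion of the velocity and pressure fields}

\begin{lemma}\label{lem:lin}
Let $\tilde m(t)=1+\|h(t)\|_{L^1}+\|\mathbb S(t)\|_{L^1(\mathcal A)}$. For large $|x|$,
\begin{align*}
|D^\alpha(u^\lin_0-\Gamma_0F-\Phi_0\PP)|&\lesssim\varrho^{-3-|\alpha|},\\
|D^\alpha(u^\lin_\perp-\Phi_\perp\PP+d\cdot\nabla\PP)|&\lesssim|x|^{-4-|\alpha|},\\
|D^\alpha(q^\lin-\Phi'\E-(F+d'-\Phi\ee_1)\cdot\PP)|&\lesssim\tilde m(t)|x|^{-3-|\alpha|}.
\end{align*}
\end{lemma}

\begin{proof}
We expand the kernels in $y\in\mathcal A$. Taylor's formula, Lemma~\ref{lem:G0} and \eqref{Gpexp} give
\begin{gather*}
\PP*g=\Phi\PP-\Psi\cdot\nabla\PP+O(|x|^{-4}),\qquad\Gamma_0*h_0=\Gamma_0F+O(\varrho^{-3}),\\
\Gamma_\perp*h=-(\partial_t^{-1}\cF_\perp)\cdot\nabla\PP+O(|x|^{-4}),
\end{gather*}
together with the corresponding bounds for derivatives. This proves the first two estimates.

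The momentum equation gives $\langle\partial_tg,\varphi\rangle=\int\mathbb S:\nabla(\varphi\nabla\chi)$, which is $O(\tilde m(t)\|\varphi\|_{C^1(\mathcal A)})$. Hence, up to errors $O(\tilde m(t)|x|^{-3})$,
\[
\E*\partial_tg=\Phi'\E+\Psi'\cdot\PP,\qquad\E*\partial_1g=-\Phi\,\ee_1\cdot\PP,\qquad\PP*h=\cF\cdot\PP ,
\]
and similarly for derivatives. Finally, $\E*\Delta g=0$ for large $|x|$, and $\cF+\Psi'=F+d'$.
\end{proof}

\begin{lemma}\label{lem:per}
Let $N\in X^{a,b}$ with $a\ge0$, $b>2$ and $\gamma=a+b/2>2$. Then
\[
|D^\alpha(\Gamma_\perp*N)|\lesssim\jx^{-3-|\alpha|}+\jx^{1-\gamma}\varrho^{-2-|\alpha|}.
\]
If $\gamma>3$ and $\int N\dd x=0$ for all $t$, the first term can be replaced by $\jx^{-4-|\alpha|}$.
\end{lemma}

\begin{proof}
We have $\Gamma_\perp*N=K_\perp*\mathbb PN$. By Lemma~\ref{lem:newton}, the bounds hold for $\mathbb PN$. Under a translation by $y$, both $\jx$ and $\varrho$ change at most by a factor $C\langle y\rangle$. All moments of $K_\perp$ are finite, so convolution with $K_\perp$ preserves the bounds.
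\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We use the $\varepsilon$-regularity theorem of \cite{CKN} in the form of \cite[Lemma 2.2]{ESS}. Let $(w,\pi)$ be a suitable weak solution of the unforced Navier--Stokes equations in $(-1,0)\times B_1$. If $\iint(|w|^3+|\pi|^{3/2})$ is below an absolute constant, then each $D^\alpha w$ is H\"older continuous on $[-\frac14,0]\times\overline{B_{1/2}}$ and bounded there by a constant depending only on $\alpha$.

\begin{lemma}\label{lem:reg}
Let $(v,p)$ be suitable at infinity. Then there is $R$ such that every $D^\alpha v$ is bounded and continuous on $\T\times B^R$, and $(\curl v)^*\in L^2(B^R)$.
\end{lemma}

\begin{proof}
By \eqref{uint}, $W\in L^{3/2}(G)+L^2(G)+L^3(G)$. By the Calder\'on--Zygmund theorem, $\partial_j\partial_k\E*W_{jk}$ lies in the same space. Lemma~\ref{lem:lin} gives $|q^\lin|\le m_1(t)/|x|$ for large $|x|$, with $m_1\in L^{3/2}(\T)$. Thus \eqref{rep} shows that $p_\infty\in L^{3/2}(\T)$ and
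\[
\int_\T\int_{B_2(x_0)}\big(|v|^3+|p-p_\infty|^{3/2}\big)\dd x\dd t\to0\qquad\text{as }|x_0|\to\infty .
\]
Evaluate $(v,p-p_\infty)$ at $(t_0+t,\,x_0+x+t\ee_1)$. This removes the drift term, and by \eqref{LEI} it produces a suitable weak solution in $(-1,0)\times B_1$. The $\varepsilon$-regularity theorem applies for all $t_0$ and all large $|x_0|$, which proves the first claim.

By the vorticity equation, $z=|\curl v|^2$ satisfies $\partial_tz-\Delta z+(\ee_1+v)\cdot\nabla z\le2|\nabla v|z$ for large $|x|$, and the coefficients are bounded. The local maximum estimate for subsolutions \cite[Theorem 6.17]{Lie} gives $z^*(x)\lesssim\int_{\T\times B_1(x)}z$. We integrate this in $x$ and use $\nabla v\in L^2$.
\end{proof}

For a solution that is suitable at infinity, we now choose $\chi$ with support in the region $B^R$ of Lemma~\ref{lem:reg}. Then all $D^\alpha u$ are bounded, $\omega=\curl u$ satisfies $\omega^*\in L^2(\R^3)$, and $\tilde m(t)\lesssim1+\|p(t)\|_{L^1(\mathcal A)}$.

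\begin{lemma}\label{lem:decay}
If $(v,p)$ is suitable at infinity, then $u\in X^{0,2}$.
\end{lemma}

\begin{proof}
The Biot--Savart law $u=\PP*g+\curl(\E*\omega)$ gives $u^*\lesssim\jx^{-2}+|x|^{-2}*\omega^*$. Hence $u^*\in L^6$ by the Hardy--Littlewood--Sobolev inequality. Since
\[
\nabla\cdot W=gu+\omega\times u+\tfrac12\nabla|u|^2,
\]
Lemma~\ref{lem:rep} also yields $u=\PP*g+\Gamma*(h-gu-\omega\times u)$. As $u$ is bounded, this implies
\[
u^*\le C\varrho^{-2}+Ck_0*(\omega^*u^*)\qquad\text{on }\R^3 .
\]
Lemma~\ref{lem:neumann} gives $u^*\in L^{8/3}$. By H\"older's inequality and \eqref{rho2},
\begin{equation}\label{small}
\int_{\varrho\le2\lambda}(u^*)^2\dd y\lesssim\lambda,\qquad\varepsilon(\lambda):=\|u^*\|_{L^{7/2}(\varrho\ge\lambda)}\to0\quad(\lambda\to\infty).
\end{equation}

Let $\mu_\ell(\lambda)=\sup\{|\nabla^\ell u(t,x)|:t\in\T,\ \varrho(x)\ge\lambda\}$, which is finite. We prove $\mu_\ell(\lambda)\lesssim\lambda^{-2-\ell}$ by induction on $\ell\ge0$. Let $|\alpha|=\ell$, let $\lambda$ be large, and let $\varrho(x)\ge4\lambda$. We use \eqref{rep} and \eqref{split}. By Lemma~\ref{lem:lin} and \eqref{small}, both $D^\alpha u^\lin$ and the first term in \eqref{split} are $O(\lambda^{-2-\ell})$. The Leibniz rule and the induction hypothesis give
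\[
|D^\alpha((1-\eta_\lambda)W)|\lesssim\big(u^*\mu_\ell(\lambda)+\lambda^{-\ell}\varrho^{-4}\big)\,1_{\{\varrho\ge\lambda\}},
\]
where the second summand is absent for $\ell=0$. Using $k_1\in L^{7/5}$ and Lemma~\ref{lem:basic}, we obtain
\[
\mu_\ell(4\lambda)\le C_\ell\lambda^{-2-\ell}+C_\ell\,\varepsilon(\lambda)\mu_\ell(\lambda).
\]
For large $\lambda$ we have $C_\ell\varepsilon(\lambda)\le4^{-3-\ell}$. Then $y(\lambda)=\lambda^{2+\ell}\mu_\ell(\lambda)$ satisfies $y(4\lambda)\le C+y(\lambda)/4$, so $y$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (c) implies that $v$ is bounded for large $|x|$, and hence it implies (b). Assume (b). We mollify the equation in $(t,x)$ and multiply by $2\varphi$ times the mollified velocity. Since $v\otimes v,\nabla v\in L^2_\loc$ and $p\in L^{3/2}_\loc$, all terms converge, and \eqref{LEI} holds with equality. It remains to show that (a) implies (c).

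\emph{Step 1: the steady parts.} By Lemma~\ref{lem:decay}, $W\in X^{0,4}$. From \eqref{rep} and Lemmas~\ref{lem:basic} and~\ref{lem:lin} we get $|u-U|\lesssim|x|^{-2}+\varrho^{-3}\log|x|$ for large $|x|$. Thus $(u-U)^*\in L^{8/5}(B^1)$. Since $u^*,U\in L^{8/3}(B^1)$, it follows that $W_0-U\otimes U\in L^1(B^1)$. Now \eqref{r0} and \eqref{q0} follow from the time mean of \eqref{rep} and Lemmas~\ref{lem:log} and~\ref{lem:lin}.

\emph{Step 2: first bounds for $u_\perp$.} We have $u_\perp=u^\lin_\perp-\Gamma_\perp*\nabla\cdot W_\perp$ with $\nabla\cdot W_\perp\in X^{0,5}$. Lemma~\ref{lem:per} with $\gamma=5/2$ shows that the convolution lies in $X^{5/2,0}$. Hence $u_\perp\in X^{2,0}$. Every term of $W_\perp$ contains a factor $u_\perp$, so $W_\perp\in X^{2,2}$ and $\nabla\cdot W_\perp\in X^{2,3}$. A second application of the lemma, with $\gamma=7/2$, gives
\begin{equation}\label{Y}
u_\perp-\Phi_\perp\PP\in X^{3,0}\qquad\text{at infinity}.
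\end{equation}

\emph{Step 3: removal of a gradient.} To gain more, we subtract the potential part of the flow. Put
\[
\Lambda=-\chi\,\big(F\cdot\nabla\phi+\Phi(t)\E\big),\qquad w=u-\nabla\Lambda .
\]
Then $\nabla\Lambda,w\in X^{0,2}$. At infinity $\nabla\Lambda=U-KF+\Phi\PP$, so that $w_\perp\in X^{3,0}$ by \eqref{Y}, and
\[
w_0=KF-\log|x|\,M:\nabla\Gamma_0+\cR_0 .
\]
We claim that
\begin{equation}\label{radial}
w_0\in X^{-1/2,3},\qquad x\cdot\nabla w_0\in X^{-1/2,3}\qquad\text{at infinity}.
\end{equation}
For the first term of $w_0$ this follows from $x\cdot\nabla K=-(1+s)K$ and Lemma~\ref{lem:G0} with $m=3/2$. For the second it follows from Lemma~\ref{lem:G0} and $\log|x|\in X^{-1/2,0}$. For the third, \eqref{r0} gives $\cR_0\in X^{0,3}$ and $x\cdot\nabla\cR_0\in X^{-1,4}\subset X^{-1/2,3}$. The explicit logarithmic term is needed here: the cruder bound $\nabla(v_0-U-\Phi_0\PP)=O(\varrho^{-4}\log|x|)$ would lose a logarithm.

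Define
\[
\Pi=\tfrac12\cP_\perp|\nabla\Lambda|^2\in X^{2,2},\qquad N=\nabla\cdot(W_\perp-\Pi\,\II).
\]
Since $W_\perp-\Pi\II=O(|x|^{-3})$, we have $\int N\dd x=0$ for all $t$. For large $|x|$,
\[
N=\cP_\perp\big(\nabla\Lambda\cdot\nabla w+w\cdot\nabla\nabla\Lambda+w\cdot\nabla w\big).
\]
All terms containing $w_\perp$ lie in $X^{3,3}$. Because $(\nabla\Lambda)_\perp=\Phi_\perp\PP$, it follows that
\begin{equation}\label{N}
N-\Phi_\perp\big(\PP\cdot\nabla w_0+w_0\cdot\nabla\PP\big)\in X^{3,3}\qquad\text{at infinity}.
\end{equation}
Now $\PP=x/(4\pi|x|^3)$ is radial, so \eqref{radial} yields $N\in X^{5/2,3}$. If $\Phi$ is constant, then $N\in X^{3,3}$.

\emph{Step 4: the purely periodic parts.} Since $\mathbb P\nabla\Pi=0$, we have $u_\perp=u^\lin_\perp-\Gamma_\perp*N$. Lemma~\ref{lem:lin} and Lemma~\ref{lem:per} with $\gamma=4$ give \eqref{rp}. For constant flux we may take $\gamma=9/2$, which gives the improved bound. For the pressure we write
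\[
\partial_j\partial_k\E*W_{\perp,jk}=\partial_j\E*N_j-\Pi .
\]
By Lemma~\ref{lem:newton}, $|D^\alpha(\partial_j\E*N_j)|\lesssim|x|^{-3-|\alpha|}+|x|^{-3}\varrho^{-1-|\alpha|}$. Together with $\Pi\in X^{2,2}$, \eqref{rep} and Lemma~\ref{lem:lin}, this proves \eqref{qp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Here $\chi$ is again arbitrary, and we use only \eqref{cut}--\eqref{rep}. Let $\omega_0=\curl u_0\in L^2$. We apply Lemma~\ref{lem:rep} to the time mean of \eqref{cut} and obtain
\[
u_0=\PP*g_0+\Gamma_0*(h_0-g_0u_0-\omega_0\times u_0)-\nabla\Gamma_0*\cP(u_\perp\otimes u_\perp).
\]
By \eqref{uint}, $\cP|u_\perp|^2\in L^1\cap L^3$. For large $R$, it follows that $|u_0|\le B+Ck_0*(|\omega_0||u_0|)$ with
\[
B=C\varrho^{-2}+|u_0|1_{B_R}+Ck_1*\cP|u_\perp|^2 .
\]
For every $q\in(2,6]$ we have $B\in L^q$, so $u_0\in L^q$ by Lemma~\ref{lem:neumann}. (For regular data this summability is contained in \cite[Lemma 5.1]{E23}.)

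Consequently $W_0\in L^r$ for $1<r\le3$. Young's inequality with $k_1\in L^{7/5}$ and $r=56/51$ gives $\nabla\Gamma_0*W_0\in L^{8/5}$. By \eqref{rep} and Lemma~\ref{lem:lin}, $u_0-\chi U\in L^{8/5}$. Since $u_0,\chi U\in L^{8/3}$, we conclude that
\[
W_0=\chi^2U\otimes U+W^\flat\qquad\text{with }W^\flat\in L^1(\R^3).
\]
Lemma~\ref{lem:log} applies to the first term, and $\nabla\Gamma_0*W^\flat\in L^{4/3,\infty}$ by \eqref{kint}. Since $\varrho^{-3}\in L^{4/3,\infty}$, this proves the claim on $\cR_0$.

Next, $u_0\in L^3$ and \eqref{uint} give $W_\perp\in L^{6/5}(G)$. Hence $\nabla\Gamma_\perp*W_\perp\in L^{6/5}(G)$ by \eqref{kint}. This function equals $u_\perp^\lin-u_\perp$, so it also lies in $L^2(\T\times B^R)$. As $u^\lin_\perp=O(|x|^{-2})$, we obtain $u_\perp\in L^{8/5}(G)$. Together with $u_0\in L^{8/3}$ and $u_\perp\in L^2(G)$, this gives $W_\perp\in L^1(G)$. Thus $\nabla\Gamma_\perp*W_\perp\in L^1(G)$, and Lemma~\ref{lem:lin} completes the proof.
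\end{proof}

For the existence proof we need periodic maximal regularity \cite[Theorem 5.5]{EKS}. Let $1<q,r<\infty$, and let $\mathsf G\in L^r(\T;L^q(\Omega))$ be purely periodic. Then the Stokes problem
\[
\partial_tz-\Delta z+\nabla\pi=\mathsf G,\qquad\nabla\cdot z=0,\qquad z|_\Sigma=0
\]
has a unique purely periodic solution $z\in W^{1,r}(\T;L^q)\cap L^r(\T;W^{2,q})$, and
\begin{equation}\label{MR}
\|\partial_tz\|_{L^r(\T;L^q)}+\|\nabla\pi\|_{L^r(\T;L^q)}\le C\|\mathsf G\|_{L^r(\T;L^q)}.
\end{equation}
By duality, this solution coincides with any purely periodic weak solution in $L^\infty(\T;L^2)\cap L^2(\T;W^{1,2}_0)$; see \cite[Lemma 5.1]{EG} and \cite[Lemma 4.2]{E23}.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$ and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.

\emph{Step 1: extension of the boundary data.} Let $\Phi=-\int_\Sigma v_b\cdot n$. Then $v_b-\Phi\PP$ has zero flux. We apply Hopf's construction \cite[Lemma X.4.1]{G} with $t$ as a parameter. For any $\delta>0$ it gives a smooth solenoidal extension $V_c$ of $v_b-\Phi\PP$ with bounded support, such that $\||w||V_c(t)|\|_2\le\delta\|\nabla w\|_2$ for all $w\in W^{1,2}_0(\Omega)$. By Hardy's inequality, $\||w||\PP|\|_2\le\|\nabla w\|_2/(2\pi\dist(0,\Sigma))$. For small $\delta$, the field $V=\Phi\PP+V_c$ therefore satisfies
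\[
|(w\cdot\nabla V,w)|=|(w\cdot\nabla w,V)|\le\kappa\|\nabla w\|_2^2\qquad\text{with }\kappa<1
\]
for all solenoidal $w\in W^{1,2}_0(\Omega)$. Put $\pi^V=-\Phi'\E+\Phi\,\ee_1\cdot\PP+\frac12\Phi^2|\PP|^2$. Then $\tilde f=f-LV-V\cdot\nabla V+\nabla\pi^V$ lies in $L^2(\T\times\Omega)$ and has bounded support.

\emph{Step 2: approximation.} Let $J$ be the spatial mollifier at scale $\varepsilon\in(0,1)$, applied after extension by zero. Consider
\begin{equation}\label{approx}
Lw+\varepsilon w+(V+Jw)\cdot\nabla w+w\cdot\nabla V+\nabla\pi=\tilde f,\qquad\nabla\cdot w=0,\qquad w|_\Sigma=0 .
\end{equation}
Galerkin approximations satisfy
\[
\tfrac{\mathrm d}{\mathrm dt}\|w\|_2^2+2\varepsilon\|w\|_2^2+(1-\kappa)\|\nabla w\|_2^2\le C\|\tilde f\|_2^2 .
\]
Hence their period map preserves a ball, and it has a fixed point by Brouwer's theorem. Passing to the limit in the usual way, we obtain a periodic solution $w\in L^\infty(\T;L^2)\cap L^2(\T;W^{1,2}_0)$ of \eqref{approx} with
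\begin{equation}\label{en}
\int_\T\big(\varepsilon\|w\|_2^2+\|\nabla w\|_2^2\big)\dd t\le C .
\end{equation}
Here and below $C$ is independent of $\varepsilon$. Since $Jw$ is bounded for fixed $\varepsilon$, maximal regularity with $q=r=2$ and elliptic regularity for $w_0$ show that $w$ is a strong solution.

\emph{Step 3: the energy of $w_\perp$.} We have $\partial_tw_\perp-\Delta w_\perp+\nabla\pi_\perp=\mathsf A+\mathsf B+\mathsf C$ with
\begin{gather*}
\mathsf A=\cP_\perp(\tilde f-\varepsilon w-\partial_1w-V\cdot\nabla w-w\cdot\nabla V),\\
\mathsf B=-Jw_0\cdot\nabla w_\perp,\qquad\mathsf C=-\cP_\perp(Jw_\perp\cdot\nabla w).
\end{gather*}
Let $Y=\max_t\|w_\perp(t)\|_2$. From \eqref{en} and $\|w_\perp\|_3\le CY^{1/2}\|\nabla w_\perp\|_2^{1/2}$ we get
\[
\|\mathsf A\|_{L^2(\T;L^2)}+\|\mathsf B\|_{L^2(\T;L^{3/2})}\le C,\qquad\|Jw_\perp\cdot\nabla w\|_{L^1(\T;L^{6/5})}\le CY^{1/2}.
\]
Choose $t_0$ with $\|\nabla w_\perp(t_0)\|_2\le C$, and test the equation with $z=w_\perp(t_0)$. The function $t\mapsto(w_\perp(t),z)$ has mean zero, so
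\[
\|z\|_2^2\le\per\int_\T|(\partial_tw_\perp,z)|\dd t\le C(1+Y).
\]
Next we test with $w_\perp(t)$. We have $(\mathsf B,w_\perp)=0$ and
\[
(\mathsf C,w_\perp)=-(Jw_\perp\cdot\nabla w_0,w_\perp)+(\cP(Jw_\perp\cdot\nabla w),w_\perp).
\]
Hence $|(\mathsf C,w_\perp)|\le CY^{1/2}(\|\nabla w_\perp\|_2^{3/2}+\|\nabla w_\perp\|_2)$. Integration from $t_0$ gives $Y^2\le\|z\|_2^2+C(1+Y)$, and therefore $Y\le C$.

\emph{Step 4: the pressure and the limit.} By interpolation, $w_\perp$ is bounded in $L^6(\T;L^{18/7})$. Thus $\mathsf C$ is bounded in $L^{3/2}(\T;L^{9/8})$. Let $\Omega_R=\Omega\cap B_R$ with $R\ge R_*$. We apply \eqref{MR} to $\mathsf A$, $\mathsf B$ and $\mathsf C$ separately. It follows that $\partial_tw$ and $\nabla\pi_\perp$ are bounded in $L^{3/2}(\T;L^{9/8}(\Omega_R))$. The time mean of \eqref{approx} bounds $\nabla\pi_0$ in $W^{-1,3/2}(\Omega_R)$. We normalize $\pi(t)$ to have mean zero on a fixed ball in $\Omega$. Then $\pi$ is bounded in $L^{3/2}(\T\times\Omega_R)$ for every $R$.

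Also, $w$ is bounded in $L^{10/3}(\T\times\Omega_R)$. By the Aubin--Lions lemma, along a sequence $\varepsilon\to0$, the fields $w$ and $Jw$ converge strongly to a common limit in $L^3(\T\times\Omega_R)$, and $\pi$ converges weakly in $L^{3/2}(\T\times\Omega_R)$, for every $R$. The pair $v^\varepsilon=V+w$, $p^\varepsilon=\pi-\pi^V$ solves
\[
Lv^\varepsilon+(V+Jw)\cdot\nabla v^\varepsilon+\nabla p^\varepsilon=f-\varepsilon w+(Jw-w)\cdot\nabla V .
\]
The last two terms tend to zero in $L^2_\loc$. By \eqref{en} and Step 3, the limit $(v,p)$ is a weak solution. Finally, we multiply this equation by $2\varphi v^\varepsilon$ with $0\le\varphi\in C_0^\infty(\T\times B^{R_*})$. The term $\int|\nabla v^\varepsilon|^2\varphi$ is weakly lower semicontinuous, and all other terms converge. This yields \eqref{LEI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) We have $M:\nabla\Gamma_0=M\nabla K-\nabla(M:\nabla^2\phi)$. Along any ray other than the positive $x_1$-axis, this equals $-\nabla H$ up to terms that are exponentially small together with their derivatives, where
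\[
H=\frac1{4\pi}M:\nabla^2\log s=\frac{M:(\II-\hat x\otimes\hat x-2\tilde\nn\otimes\tilde\nn)}{8\pi|x|s}.
\]
The function $H$ is homogeneous of degree $-2$ and real analytic off that half-axis. As $\hat x\to\ee_1$ with $\nn$ fixed, the numerator tends to
\[
-M:\mathbb J=\frac{|F'|^2-2(F'\cdot\nn)^2}{32\pi}.
\]
So $H\not\equiv0$ if $F'\ne0$. If $F'=0$, then $H=-F_1^2\,\partial_1\E/(8\pi)\not\equiv0$. Hence $H$ is nonzero on almost every ray. By Euler's identity, so are $\nabla H$ and $\nabla^2H$. The first claim now follows from \eqref{ev0} and \eqref{r0}. Since $\Delta\log s=0$ and $H\not\equiv0$, the matrix $M$ is not a multiple of $\II$. Thus $M:\nabla^2\E=(3\hat x\cdot M\hat x-\tr M)/(4\pi|x|^3)$ is nonzero on almost every ray.

(b) On the given parabola $\varrho\simeq\tau^{1/2}$ and $s=|\xi|^2/4+O(\tau^{-1})$. We use the notation from the proof of Theorem~\ref{thm:main}. For large $|x|$ we have $\omega_\perp=\curl\cR_\perp$ and $L\omega_\perp=-\curl N$. By \eqref{rp}, $(\partial_1-\Delta)\omega_\perp=O(\tau^{-5})$. Since
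\[
\PP\cdot\nabla w_0+w_0\cdot\nabla\PP=\nabla(\PP\cdot w_0)+\omega_0\times\PP ,
\]
we obtain from \eqref{N} that
\begin{equation}\label{vort}
\partial_t\omega_\perp=-\frac{\Phi_\perp}{4\pi|x|^3}\big(x\cdot\nabla\omega_0-\omega_0+3\hat x(\hat x\cdot\omega_0)\big)+O(\tau^{-5}).
\end{equation}
Write $\omega_0=\nabla K\times F+\tilde\omega$. By \eqref{ev0} and \eqref{r0}, $D^\alpha\tilde\omega=O(\tau^{-2-|\alpha|/2}\log\tau)$. The steady vorticity equation gives
\[
\partial_1\tilde\omega=\Delta\tilde\omega-\curl\nabla\cdot W_0=O(\tau^{-3}\log\tau).
\]
Hence $x\cdot\nabla\tilde\omega=O(\tau^{-2}\log\tau)$, and $\tilde\omega$ contributes $O(\tau^{-5}\log\tau)$ to \eqref{vort}. For the main part we compute
\[
\nabla K=-\frac{e^{-s}\,\xi}{8\pi\tau^{3/2}}+O(\tau^{-2}),\qquad x\cdot\nabla\nabla K=-(1+s)\nabla K+O(\tau^{-2}).
\]
Inserting this into \eqref{vort} and applying $\partial_t^{-1}$ proves the formula.

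Let $F\ne0$ and $\Phi_\perp\not\equiv0$. Choose $|\xi|=1$ with $\xi\times F\ne0$. The matrix in the formula is then invertible, so $(\nabla\cR_\perp)^*\gtrsim\tau^{-9/2}$ on the parabola. We now use the interpolation inequality
\begin{equation}\label{interp}
|\nabla^jZ(x)|\lesssim r^{-j}\sup_{B_r(x)}|Z|+r\sup_{B_r(x)}|\nabla^{j+1}Z|,\qquad r=\delta\sqrt\tau ,
\end{equation}
with $Z=\cR_\perp(t,\cdot)$ and $j=1$. By \eqref{rp}, the last term is $O(\delta\tau^{-9/2})$. For small fixed $\delta$ we obtain $\sup_{B_r(x)}\cR_\perp^*\gtrsim\tau^{-4}$.

(c) On the same parabolas, $\nabla U=O(\tau^{-3/2})$, $\partial_1U=O(\tau^{-2})$ and $\nabla(v-U)=O(\tau^{-2}\log\tau)$. Since $-\Delta p=\partial_jv_k\partial_kv_j$, it follows that
\[
-\Delta\fR_0=\sum_{j,k\ge2}\partial_jU_k\partial_kU_j+O(\tau^{-7/2}\log\tau).
\]
By \eqref{profile} and Lemma~\ref{lem:G0}, the transversal part $\tau U'(\tau\ee_1+\sqrt\tau\xi)$ converges in $C^1_\loc$, as a function of $\xi$, to
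\[
Z(\xi)=\tfrac12\kappa_1F'+\tfrac12(\kappa_2-\kappa_1)\mathbb JF',\qquad\text{where }s=|\xi|^2/4 .
\]
Thus $-\tau^3\Delta\fR_0\to\tr(\nabla Z)^2$. For large $|\xi|$, up to exponentially small terms, $Z$ is the gradient of $-F'\cdot\xi/(2\pi|\xi|^2)$. Therefore $\tr(\nabla Z)^2\simeq|\xi|^{-6}$ for large $\xi$ parallel to $F'$. We fix such a $\xi$. Then \eqref{interp}, applied to $\fR_0$ with $j=2$, and \eqref{q0} give $\sup_{B_r(x)}|\fR_0|\gtrsim\tau^{-2}$ for small $\delta$.

(d) Let $\beta\in C_0^\infty(\R^3\setminus\overline\Omega)$ have integral one, and put $g=\Phi(t)\beta$ and $h=F\beta$. Consider the Banach space of $u\in C^3(G)$ for which $\varrho^2|\partial_t^jD^\alpha u|$ is bounded whenever $j+|\alpha|\le3$. By Lemma~\ref{lem:basic}, the quadratic part of the map
\[
u\mapsto\PP*g+\Gamma*h-\nabla\Gamma*(u\otimes u)
\]
is bounded on this space. For small data the map is therefore a contraction on a small ball. Its fixed point solves \eqref{cut}, so its restriction to $\Omega$ solves \eqref{NS} with $f=0$ and $v_b=u|_\Sigma\in C^3$. Lemma~\ref{lem:basic}, applied to $u\otimes u$ and its gradient, gives $\nabla u\in L^2(G)$ and $u_\perp\in L^\infty(\T;L^2\cap L^\infty)$. In particular, the Serrin condition holds. By the divergence theorem, the flux is $\Phi$ and the mean force is $F$.

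Finally, let $\theta\in C^\infty(\T)$ be nonzero with mean zero, and put $\Lambda=\theta(t)\partial_2\partial_3\E$. The potential flow
\[
v=\nabla\Lambda,\qquad p=-\partial_t\Lambda-\partial_1\Lambda-\tfrac12|\nabla\Lambda|^2
\]
solves \eqref{NS} with $f=0$. Since $v=O(|x|^{-4})$ and $v_0=0$, Theorem~\ref{thm:main} forces $\Phi$, $F$ and $d$ to vanish. Hence $\cR_\perp=v$ and $\fR_\perp=-\theta'\partial_2\partial_3\E+O(|x|^{-4})$. If $\Sigma$ is a sphere about the origin, the boundary integrals used as coefficients in \cite{ES} vanish as well, by parity and orthogonality of spherical harmonics.
\end{proof}

\end{document}
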